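# The stability threshold of fluxon analogues in weakly trapped, linearly coupled Bose–Einstein condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fluxon analogues in two parallel condensates with linear coupling $k$ and a weak harmonic trap of strength $\Omega$ are considered. Their stability has so far been studied numerically and through particle approximations. Here it is determined rigorously from the full linearized Gross–Pitaevskii equations. A single critical coupling $k_{cs}$ is shown to exist. Below it there is exactly one unstable mode, and above it the solution is spectrally stable up to the end of its branch. We find $k_{cs}=1/7+c_*\Omega^2+o(\Omega^2)$, with $c_*=0.1724\ldots$ in closed form. The oscillation frequency is obtained with a relative error that vanishes uniformly as $\Omega\to0$, also at the threshold.

## 1. Introduction

Two superfluids joined by a weak link exchange particles at a rate set by their phase difference. This effect was predicted by Josephson for superconductors [1], and it also occurs between Bose–Einstein condensates (BECs) [2, 3]. If the link is long, the relative phase can wind by $2\pi$ along it. Such kinks were found by Son and Stephanov [4] and by Kaurov and Kuklov [5]. Following [6], we call them fluxon analogues (FAs).

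We study FAs of the coupled Gross–Pitaevskii equations

$$
i\psi_{j,t}=-\tfrac12\psi_{j,xx}+|\psi_j|^2\psi_j-\psi_j-k\psi_{3-j}+\tfrac12\Omega^2x^2\psi_j,\qquad j=1,2, \tag{1}
$$

where $k>0$ is the coupling and the chemical potential is scaled to one. For $\Omega=0$ and $k<1/3$ the FA is [5]

$$
\psi_1=\psi_2^*=\sqrt{1+k}\,\tanh(2\sqrt k\,x)+i\sqrt{1-3k}\,\operatorname{sech}(2\sqrt k\,x). \tag{2}
$$

For $\Omega>0$, an FA will mean a decaying stationary solution $\psi_1=\psi_2^*$ with odd real part and even imaginary part, both positive for $x>0$. It is spectrally stable if all eigenfrequencies $\lambda$ of perturbations proportional to $e^{i\lambda t}$ are real.

Qadir, Susanto and Matthews [6] discovered that the trap destabilizes FAs at weak coupling. Their variational approximation, also used in [7], gives

$$
\lambda^2\approx\frac{5k-1}{1+k}\,\Omega^2 \tag{3}
$$

and hence the threshold $1/5$. Their numerical threshold at $\Omega=0.1$ is about $0.145$. Shamailov and Brand [8] later computed the inertial mass of the untrapped FA numerically and variationally. They placed its change of sign at $k\approx0.1413$ and related it to the frequency in a trap through a quasiparticle formula. Nearly incompressible Rabi-coupled mixtures were treated in [9, 10]. For a single condensate, the dark soliton frequency $\Omega/\sqrt2$ was derived in [11, 12], and trapped dark solitons were constructed rigorously in the Thomas–Fermi limit in [13].

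A particle description does not control the other modes of the cloud, and it does not give the dependence of the threshold on the trap. The following result does both.

**Theorem.** *Fix $k_0\in(0,1/7)$. For all sufficiently small $\Omega>0$ the following holds for $k\ge k_0$, with $o(1)$ tending to zero as $\Omega\to0$ uniformly in $k$.*

*(i) An FA exists for $k\le 1/3-o(1)$ and does not exist for $k\ge1/3+o(1)$. It is unique whenever it exists.*

*(ii) There is a number $k_{cs}(\Omega)$ such that every FA with $k\ge k_{cs}$ is spectrally stable. For $k<k_{cs}$ there is exactly one pair of non-real eigenfrequencies, and it is purely imaginary.*

*(iii) The threshold is $k_{cs}=\frac17+c_*\Omega^2+o(\Omega^2)$, where*

$$
c_*=\frac9{64}-\frac{\pi^2}{96}-\frac{\sqrt2}{32}+\frac{\sqrt2}{8}\sum_{n=0}^\infty\frac1{(n+\sqrt2)^2}=0.1724\ldots \tag{4}
$$

*(iv) The pair that passes through zero at $k_{cs}$ satisfies*

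$$
\lambda^2=\frac{7\,(k-k_{cs})}{1+5k}\,\Omega^2\,(1+o(1)). \tag{5}
$$

*For $k>k_{cs}$ it has negative energy.*

The paper is arranged as follows. Section 2 constructs the FAs and proves estimates for their linearization. Section 3 reduces the stability question to the sign of one number, and Section 4 locates the zero of that number. Section 5 compares the result with earlier computations, and Section 6 concludes.

## 2. Variational formulation of the FAs

Set

$$
y=2\sqrt k\,x,\quad \tau=2kt,\quad \psi_j=2\sqrt k\,\phi_j,\quad a^2=\frac{1+k}{4k},\quad \varepsilon=\frac{\Omega}{4k}.
$$

Then (1) becomes

$$
i\phi_{j,\tau}=-\phi_j''+(\varepsilon^2y^2-2a^2+2|\phi_j|^2)\phi_j+\tfrac12(\phi_j-\phi_{3-j}). \tag{6}
$$

For $\phi_1=\phi_2^*=u+iw$, write $\Phi=(u,w)$ and $\rho=u^2+w^2$. The stationary equations are

$$
Hu=0,\qquad (H+1)w=0,\qquad H=-\partial_y^2+U,\qquad U=\varepsilon^2y^2-2a^2+2\rho. \tag{7}
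$$

They also describe a trapped dark–bright soliton [14], whose stability problem is different. With $T=\tanh y$ and $S=\operatorname{sech}y$, solution (2) reads

$$
\Phi_0=(u_0,w_0)=(aT,bS),\qquad b=\sqrt{a^2-1},\qquad U_0=-2S^2.
$$

The values $k=1/7$ and $k=1/3$ correspond to $a^2=2$ and $a^2=1$.

For $k\ge1$ we have $H+1>0$, so there is no FA. We therefore assume $k_0\le k\le1$. Uniform statements are proved along arbitrary sequences with $\varepsilon\to0$ and $a$ convergent, passing to subsequences when needed. Constants $C,c>0$ depend only on $k_0$.

Integrals, $L^2$ norms and products $\langle\cdot,\cdot\rangle$ are taken over $y>0$. We put $h[\zeta]=\int(\zeta'^2+U\zeta^2)$, $\ell=1/(2\varepsilon)$ and $\Sigma=\{f\in H^1(0,\infty)^2: yf\in L^2\}$.

### 2.1. Existence and the limit $\Omega\to0$

Let $\Gamma>0$ be the even ground state of the cloud:

$$
\Gamma''=U_\Gamma\Gamma,\qquad U_\Gamma=\varepsilon^2y^2-2a^2+2\Gamma^2.
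$$

It is nonincreasing for $y>0$ by symmetric rearrangement, and $\Gamma\le a$ by the maximum principle. Testing $-\partial_y^2+U_\Gamma\ge0$ with half a sine wave on $(y,y+\varepsilon^{-1/2})$ gives $U_\Gamma(y)\ge-C\varepsilon^{1/2}$ for $y\le 2a/\varepsilon$. For larger $y$ this bound is trivial.

Thus $\Gamma\to a$ locally and $\Gamma\ge c$ on $[0,\ell]$. Also $\Gamma\le a\,e^{-(y-\sqrt3a/\varepsilon)/2}$ for $y\ge\sqrt3a/\varepsilon$. The part of $\Gamma$ beyond $2a/\varepsilon$ is therefore exponentially small in $1/\varepsilon$.

**Lemma 1.** *Statement (i) holds. As $\varepsilon\to0$, FAs converge to $\Phi_0$ in $C^2_{\rm loc}$. Moreover, for some fixed $Y_0$,*

$$
\rho\le\Gamma^2,\qquad (u/\Gamma)'\ge0,\qquad U\ge-\tfrac12\ \text{ for }y\ge Y_0,\qquad w\le Ce^{-y/2}. \tag{8}
$$

*Proof.* The energy

$$
E(\Phi)=\int\big(|\Phi'|^2+(\varepsilon^2y^2-2a^2)\rho+w^2+\rho^2\big)
$$

has a nonnegative minimizer in $\{\Phi\in\Sigma:u(0)=0\}$. Each component is positive or identically zero. In both cases, by positivity or by the second variation,

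$$
h[\zeta]\ge0\ \text{ if }\zeta(0)=0,\qquad h[\zeta]+\|\zeta\|^2\ge0\ \text{ for all }\zeta. \tag{9}
$$

Every FA also satisfies (9). As in the convexity argument of [15], any solution $\Phi$ and any competitor $\tilde\Phi$ obey

$$
E(\tilde\Phi)-E(\Phi)=h[\tilde u]+h[\tilde w]+\|\tilde w\|^2+\|\tilde\rho-\rho\|^2.
$$

So an FA is a minimizer, and any other minimizer has the same $\rho$ and the form $(c_1u,c_2w)$. Since $u^2$ and $w^2$ are linearly independent, the nonnegative minimizer is then unique.

Now let $\Phi$ be a nonnegative minimizer. We have $(\sqrt\rho)''\ge U\sqrt\rho$ wherever $\rho>0$. On a component of $\{\rho>\Gamma^2\}$, the Wronskian $\Gamma(\sqrt\rho)'-\Gamma'\sqrt\rho$ would increase strictly from a nonnegative to a nonpositive value. Hence $\rho\le\Gamma^2$. It follows that $\Gamma u'-\Gamma'u$ is nonincreasing and tends to zero, so $(u/\Gamma)'\ge0$.

Let $\Phi_\infty$ be a local limit of minimizers. If the limiting $a$ is below 1, define $\Phi_0=(a\tanh ay,0)$. Both $\Phi_\infty$ and $\Phi_0$ are bounded solutions for $\varepsilon=0$, and both satisfy (9) for compactly supported $\zeta$. Test the inequalities of each with the components of the other, multiplied by a cutoff $\chi$. Adding gives

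$$
2\int\chi^2(\rho_\infty-\rho_0)^2\le\int\chi'^2(\rho_\infty+\rho_0).
$$

Widening the cutoff gives $\rho_\infty=\rho_0$. The linear equations (7) then give $\Phi_\infty=\Phi_0$. In particular, the minimizer is an FA for small $\varepsilon$ if the limiting $a$ exceeds 1.

For $y\ge Y$ we have $\Gamma^2-\rho\le a^2[1-u(Y)^2/\Gamma(Y)^2]$, which is small for large $Y$ and small $\varepsilon$. This gives the bound on $U=U_\Gamma-2(\Gamma^2-\rho)$. Comparison then yields $w\le Cw(0)e^{-y/2}$.

Finally, along a sequence of FAs, $w/w(0)$ converges to an even, decaying solution of the limiting equation $(H+1)w=0$. For $a<1$ this is impossible, because the limiting operator is at least $1-a^2$. ∎

By Lemma 1, $u$ is comparable to $y$ on $(0,1)$ and to $\Gamma$ on $[1,\infty)$.

### 2.2. The eigenvalue problem

Write $\phi_1=u+iw+f+ig$ and $\phi_2^*=u+iw+f-ig$. Regard $f=f_1+if_2$ and $g=g_1+ig_2$ as real vectors. Linearizing (6) gives $f_\tau=L_-g$ and $g_\tau=-L_+f$, where

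$$
L_+=\begin{pmatrix}H+4u^2&4uw\\4uw&H+1+4w^2\end{pmatrix},\qquad
L_-=\begin{pmatrix}H+4w^2&-4uw\\-4uw&H+1+4u^2\end{pmatrix}.
$$

The spectrum is discrete. After a rescaling of $g$, the nonzero eigenfrequencies are determined by

$$
L_+f=zg,\qquad L_-g=f,\qquad z=\lambda^2/(4k^2). \tag{10}
$$

The quadratic forms of $L_\pm$ are

$$
\begin{aligned}
Q_+(f)&=h[f_1]+h[f_2]+\|f_2\|^2+4\|uf_1+wf_2\|^2,\\
Q_-(g)&=h[g_1]+h[g_2]+\|g_2\|^2+4\|wg_1-ug_2\|^2.
\end{aligned}
$$

Every solution of (10) satisfies $Q_+(f)=zQ_-(g)$, with the Hermitian forms understood for complex solutions.

The problem splits by parity. Perturbations with the parity of $\Phi$ have form domain $X_e=\{f\in\Sigma:f_1(0)=0\}$. There (9) gives $Q_+>0$ and $Q_-\ge0$, so all nonzero $z$ are positive.

It remains to study perturbations with the parity of $\Phi'$. Their form domain is $X=\{f\in\Sigma:f_2(0)=0\}$. We use two subspaces of codimension one:

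$$
X_+=\{f\in X:f_1(0)=0\},\qquad X_-=\{g\in X:g_1(1)=0\}.
$$

### 2.3. Energy estimates

**Lemma 2.** *For small $\varepsilon$, $f\in X_+$ and $g\in X_-$,*

$$
\|\Gamma f\|+\varepsilon\|f\|+\varepsilon^{1/2}\!\int\Gamma|f|\le C\,Q_+(f)^{1/2}, \tag{11}
$$

$$
\sup_y\frac{|g(y)|}{\sqrt{1+y}}+\|g_2\|+\varepsilon\|g\|\le C\,Q_-(g)^{1/2}. \tag{12}
$$

*If $a^2\ge3/2$, then (11) holds on all of $X_e$.*

*Proof.* Put $\alpha=f_1/u$, so that $h[f_1]=\int u^2\alpha'^2$. By (9), $Q_+$ controls this integral, $\|f_2\|^2$ and $\|uf_1\|^2$. Hence it also controls $\alpha(1)^2$. For $y\ge1$, Cauchy–Schwarz and the monotonicity of $\Gamma$ give

$$
|f_1(y)|\le u(y)\Big[|\alpha(1)|+Q_+^{1/2}\Big(\int_1^yu^{-2}\Big)^{1/2}\Big]\le C\sqrt{1+y}\;Q_+^{1/2}.
$$

The same argument bounds $f_1$ on $(0,1)$. This controls $\|\Gamma f\|$ and gives $\int_0^{2a/\varepsilon}|f|^2\le C\varepsilon^{-2}Q_+$. The rest of $\|f\|^2$ is bounded through $Q_+\ge\int(\varepsilon^2y^2-2a^2)|f|^2$. The last term in (11) follows by splitting the integral at $2a/\varepsilon$.

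For $f\in X_e$, write $f_2=\beta w+f^\circ$ with $f^\circ\perp w$. The second Neumann eigenvalue of $H$ exceeds the first Dirichlet eigenvalue, which is zero. So $\|f^\circ\|^2\le Q_+$, and therefore

$$
\|\alpha(1)u^2+\beta w^2\|_{L^2(1,2)}\le CQ_+^{1/2}.
$$

For $a^2\ge3/2$ the functions $u_0^2$ and $w_0^2$ are uniformly linearly independent. Hence $\beta^2\le CQ_+$ and $\|f_2\|^2\le CQ_+$, and the previous argument applies.

For $g\in X_-$ we have

$$
h[g_1]=\int_0^1(g_1'^2+Ug_1^2)+\int_1^\infty u^2\big((g_1/u)'\big)^2.
$$

The first term is at least $c\int_0^1g_1'^2$, because $U\ge-2-o(1)>-\pi^2/4$. Also $\|g_2\|_{H^1}^2\le CQ_-$. Estimate (12) now follows as above. ∎

Thus $(X_\pm,Q_\pm)$ are Hilbert spaces, and we denote their norms by $\|\cdot\|_\pm$. Define $K:X_-\to X_+$ by $Q_+(f,Kg)=\langle f,g\rangle$. The next estimate shows that no mode of the constrained problem lies appreciably below the dipole frequency $2\varepsilon$.

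**Lemma 3.** $\|K\|\le(1+o(1))/(2\varepsilon)$.

*Proof.* Differentiating the equation for $\Gamma$ shows that $\sigma=-\Gamma'/\Gamma\ge0$ satisfies

$$
-(\Gamma^2\sigma')'+4\Gamma^4\sigma=2\varepsilon^2y\,\Gamma^2.
$$

In particular $\sigma>0$ for $y>0$. Also $-(\Gamma^2)'=2\Gamma^2\sigma$. Apply Picone's inequality with the positive functions $\sigma$ and $y$. For $\eta,\theta$ vanishing near zero it gives

$$
\int(\Gamma^2\eta'^2+4\Gamma^4\eta^2)\ge2\varepsilon^2\!\int\frac y\sigma\,\Gamma^2\eta^2,\qquad
\int\Gamma^2\theta'^2\ge2\int\frac\sigma y\,\Gamma^2\theta^2.
$$

Hence

$$
2\varepsilon\int\Gamma^2|\eta\theta|\le\Big(\int(\Gamma^2\eta'^2+4\Gamma^4\eta^2)\Big)^{1/2}\Big(\int\Gamma^2\theta'^2\Big)^{1/2}. \tag{13}
$$

Let $\|f\|_+=\|g\|_-=1$ and fix a large $Y$. Let $\chi$ rise linearly from 0 at $Y$ to 1 at $2Y$. Set $\eta=\chi f_1/u$ and $\theta=g_1/u-(g_1/u)(Y)$ for $y>Y$, and set both to zero for $y\le Y$. By Lemma 2,

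$$
\Big|\langle f,g\rangle-\int u^2\eta\theta\Big|\le C_Y\,\varepsilon^{-1/2}.
$$

For $y>Y$ and small $\varepsilon$ we have $u^2\le\Gamma^2\le(1+\delta)u^2$ and $w\le\delta$, where $\delta\to0$ as $Y\to\infty$. Moreover,

$$
\|uf_1\|_{L^2(Y,\infty)}\le\|\Phi\cdot f\|+\delta\|f_2\|,\qquad \|\Gamma\chi'f_1/u\|\le C/Y.
$$

Each factor on the right of (13) is therefore at most $1+C(\delta+1/Y)$. Let $\varepsilon\to0$ and then $Y\to\infty$. ∎

We also need a uniqueness property at $\varepsilon=0$. A superscript 0 will denote limiting objects. Call $g\in H^1_{\rm loc}$ *admissible* if

$$
g_2(0)=g_1(1)=0,\qquad g_2\in L^2,\qquad (g_1/u_0)'\in L^2(1,\infty).
$$

By the proof of Lemma 2, bounded sequences in $X_-$ have admissible local limits.

**(U)** *If $g$ is admissible and $Q_-^0(g,\zeta)=0$ for all compactly supported admissible $\zeta$, then $g=0$.*

Indeed, $g_1^2=o(y)$ at infinity, so $Q^0_-(\chi g)=\int\chi'^2|g|^2\to0$ for widening cutoffs $\chi$. The pointwise bound in (12) holds also for $\varepsilon=0$, and it gives $g=0$.

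## 3. The oscillation frequency of the FAs

### 3.1. The two remaining directions

Define $\hat f,\hat g\in X$ by

$$
\hat f_1(0)=u'(0),\quad Q_+(\hat f,X_+)=0,\qquad \hat g_1(1)=1,\quad Q_-(\hat g,X_-)=0.
$$

Define $p\in X_+$ and $n\in X_-$ by $Q_+(p,\zeta)=\langle\hat g,\zeta\rangle$ on $X_+$ and $Q_-(n,\zeta)=\langle\hat f,\zeta\rangle$ on $X_-$. Put

$$
m_+=Q_+(\hat f),\qquad m_-=Q_-(\hat g),\qquad m=\langle\hat f,\hat g\rangle,\qquad A=\|n\|_-^2.
$$

Both $\hat f$ and $\hat g$ differ from smooth, compactly supported functions by bounded elements of $X_+$ and $X_-$, respectively.

**Lemma 4.** *As $\varepsilon\to0$, $\hat f\to\Phi_0'$ locally, and*

$$
m_+=-\varepsilon^2(1+o(1)),\qquad \|p\|_+\le C\varepsilon^{-1/2},\qquad \|n\|_-\le C,\qquad \|Kn\|_+=o(\varepsilon^{-1}). \tag{14}
$$

*Furthermore, $\hat g\ge0$ componentwise. For $y\ge1$ and some bounded constant $\alpha_\infty$,*

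$$
\hat g_1/u=\alpha_\infty+O(e^{-y/3}),\qquad \hat g_2=O(e^{-y/2}). \tag{15}
$$

*The numbers $m$ and $A$ converge to $m^0=\langle\Phi_0',\hat g^0\rangle$ and $A^0=\langle\Phi_0',n^0\rangle$.*

*Proof.* We use an exponential weight in the manner of Agmon [16]. Let $\varpi=\min(y,1)\,e^{\nu\min(y,\ell)}$. By (11),

$$
Q_+(\varpi\hat f)=\int\varpi'^2|\hat f|^2\le C+C\nu^2Q_+(\varpi\hat f).
$$

For a small fixed $\nu>0$ this gives

$$
\int_0^\ell e^{2\nu y}|\hat f|^2\le C,\qquad \|\hat f\|_{L^2(\ell,\infty)}\le C\varepsilon^{-1}e^{-\nu\ell}. \tag{16}
$$

A local limit of $\hat f$ differs from $\Phi_0'$ by an $L^2$ solution of $L_+^0f=0$ that vanishes at zero. This difference is zero, since $Q_+^0$ is positive on such functions.

Differentiating (7) gives $L_+\Phi'=-2\varepsilon^2y\Phi$. Since $\hat f-\Phi'\in X_+$, we get $m_+=Q_+(\hat f,\Phi')$. By (16),

$$
\frac{m_+}{\varepsilon^2}=-2\int y\,\Phi\cdot\hat f\ \longrightarrow\ -2\int yS^2T=-1.
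$$

Estimates (12) and (16) show that $\|n\|_-\le C$. They also show that $\langle\hat f,g\rangle$ passes to local limits along bounded sequences $g\in X_-$. This proves the convergence of $A$ and $m$.

Next, $Q_+(Kn,\zeta)=\langle\hat f,K^*\zeta\rangle$. If $\|\zeta\|_+=1$, then $\varepsilon K^*\zeta$ is bounded in $X_-$. It solves the $L_-$ equation with source $\varepsilon\zeta$, which tends to zero locally. Its local limit vanishes by (U), so $\varepsilon\|Kn\|_+\to0$.

The function $\hat g$ is the unique minimizer of $Q_-$ under the constraint $g_1(1)=1$. Taking absolute values of the components does not increase $Q_-$, so $\hat g\ge0$.

Put $r=w\hat g_1-u\hat g_2$. For $y>1$ we have $(u^2(\hat g_1/u)')'=4uwr$, and $|r|\le\Gamma|\hat g|$. By (8) and (12),

$$
|(\hat g_1/u)'|\le C\int_y^\infty w|\hat g|\le Ce^{-y/3}.
$$

The bound on $\hat g_2$ follows by comparison from $(H+1+4u^2)\hat g_2=4uw\hat g_1$ and (8). Hence $|\hat g|\le C\Gamma+Ce^{-y/2}$, and (11) gives the bound on $p$. ∎

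### 3.2. Coupled BECs without a trap: $\Omega=0$

The limiting constants can be related to each other explicitly. Let

$$
G=(a^2-b^2S^2,\ abST),\qquad N=3G+(a^2-2,\,0).
$$

Note that $w_0G_1-u_0G_2=bS^3$. With $H^0S^2=4S^4-4S^2$ and $(H^0+1)(ST)=4S^3T$, one finds

$$
L_-^0G=2(a^2-2)(S^2,0),\qquad L_-^0N=4a(a^2-2)\,\Phi_0',\qquad \langle\Phi_0',N\rangle=a(a^2+1). \tag{17}
$$

Put $\gamma=G_1(1)>0$ and $d=N_1(1)\ge a^2+1$.

The equation for $\hat g$ is $L_-\hat g=m_-\delta(y-1)(1,0)$, and it passes to the limit. By (15), Green's formula has no contribution from infinity. It gives

$$
\gamma\,m_-^0=2(a^2-2)\int S^2\hat g_1^0,\qquad d\,m_-^0=4a(a^2-2)\,m^0. \tag{18}
$$

Property (U) gives $N-d\,\hat g^0=4a(a^2-2)\,n^0$. Pairing this with $\Phi_0'$, we obtain

$$
d\,m^0+4a(a^2-2)A^0=a(a^2+1). \tag{19}
$$

Since $\hat g_1^0\ge0$ and $\hat g_1^0(1)=1$, the number $m_-^0$ has the sign of $a^2-2$. Also $m^0>0$, by (18) if $a^2\neq2$ and by (19) if $a^2=2$. At $a^2=2$ we have

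$$
d=3\gamma,\qquad \hat g^0=G/\gamma,\qquad m^0=\sqrt2/\gamma.
$$

### 3.3. Coupled BECs with a trap: $\Omega\neq0$

Write $z=\varepsilon^2Z$, so that $\lambda^2=\Omega^2Z/4$. The number

$$
Z_*=\frac{4(2-a^2)}{1+a^2}=\frac{4(7k-1)}{1+5k}
$$

lies in a compact subset of $(-4,2]$ for $k_0\le k\le1/3$. Fix a closed disc centred at zero, of radius less than 4, that contains this subset in its interior. By Lemma 3, $R=(1-zKK^*)^{-1}$ is analytic and uniformly bounded for $Z$ in the disc.

In (10), write $f=s\hat f+f_\perp$ and $g=t\hat g+g_\perp$, with $f_\perp\in X_+$ and $g_\perp\in X_-$. Testing with $X_+$ and $X_-$ gives $f_\perp=z(tp+Kg_\perp)$ and $g_\perp=sn+K^*f_\perp$. Hence

$$
f_\perp=zR\,(tp+sKn). \tag{20}
$$

Testing with $\hat f$ and $\hat g$ gives the two remaining equations, in which the forms are extended bilinearly:

$$
\begin{aligned}
s\,[\,m_+-zA-z^2Q_+(Kn,RKn)\,]&=zt\,[\,m+zQ_+(Kn,Rp)\,],\\
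t\,[\,m_--zQ_+(p,Rp)\,]&=s\,[\,m+zQ_+(p,RKn)\,].
\end{aligned} \tag{21}
$$

By (14), the terms containing $R$ in these four brackets are $o(\varepsilon^2)$, $o(1)$, $O(\varepsilon)$ and $o(1)$, respectively.

Let $\varepsilon^2D(Z)$ be the determinant of (21). The function $D$ is analytic, and real on the real axis. By (18) and (19), uniformly on the disc,

$$
D(Z)\ \longrightarrow\ -m_-^0(1+ZA^0)-Z(m^0)^2=-\frac{a(a^2+1)m^0}{d}\,(Z-Z_*). \tag{22}
$$

By Hurwitz's theorem, $D$ has exactly one zero $Z_\varepsilon$ in the disc. This zero is simple and real, and it tends to $Z_*$.

Moreover, $D(0)=m_+m_-/\varepsilon^2$ exactly. Applying the mean value theorem between 0 and $Z_\varepsilon$ gives

$$
Z_\varepsilon=-\frac{d+o(1)}{a(a^2+1)m^0}\;m_-. \tag{23}
$$

Thus $Z_\varepsilon$ has the sign of $-m_-$, however small $m_-$ may be.

We now exclude all other instabilities by a Krein signature argument of the standard type [17]. Suppose $m_-\ne0$, and let $(f,g)$ be the mode with $z=\varepsilon^2Z_\varepsilon$. Since $m^0>0$, the first equation in (21) allows the normalization $s=1$ and gives $|zt|\le C\varepsilon^2$. By (14) and (20), $\|f_\perp\|_+=o(\varepsilon)$. Therefore

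$$
Q_+(f)=m_++\|f_\perp\|_+^2<0. \tag{24}
$$

Let $(\tilde f,\tilde g)$ be a mode in $X$ with any other eigenvalue $\tilde z\neq0$, possibly complex and of any size. The symmetry of $L_\pm$ gives $Q_+(f,\tilde f)=Q_-(g,\tilde g)=0$. The form $Q_+$ is nondegenerate on $X$ and has exactly one negative direction. So (24) implies $Q_+(\tilde f)>0$. There are two cases for $Q_-$.

- If $m_->0$, then $Q_-$ is positive on $X$, so $Q_-(\tilde g)>0$.
- If $m_-<0$, then $Q_-$ is nondegenerate with exactly one negative direction. Here $z>0$, so $Q_-(g)=Q_+(f)/z<0$. Orthogonality again gives $Q_-(\tilde g)>0$.

In both cases $\tilde z=Q_+(\tilde f)/Q_-(\tilde g)>0$. We have proved the following.

**Proposition.** *For small $\varepsilon$, the FA has exactly one pair of non-real eigenfrequencies if $m_->0$, and this pair is purely imaginary. If $m_-<0$, the FA is spectrally stable, and the mode $Z_\varepsilon$ has negative energy.*

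## 4. The trap dependence of the critical coupling $k_{cs}$

Outside any fixed neighbourhood of $a^2=2$, the sign of $m_-$ for small $\varepsilon$ is that of $a^2-2$. Near $a^2=2$ we compute the derivatives of $m_-$ with respect to $a^2$ and $\varepsilon^2$.

### 4.1. The response to a change of potential

For $\varepsilon>0$ and $a^2$ near 2, the FA depends continuously on the parameters, being the unique minimizer. Since $L_+$ is invertible on $X_e$, the dependence is smooth.

Varying $a^2$ or $\varepsilon^2$ perturbs the external potential by $W=-2$ or $W=y^2$, respectively. Let $\xi$ and $P$ be the corresponding derivatives of $\Phi$ and $U$. Then $L_+\xi=-W\Phi$, or equivalently

$$
H\xi_1=-Pu,\qquad (H+1)\xi_2=-Pw,\qquad P=W+4\Phi\cdot\xi. \tag{25}
$$

The first equation gives $\int Pu^2=0$. Since $m_-$ is a constrained minimum of $Q_-$, its derivative is

$$
\partial m_-=\int\Big[P\,(|\hat g|^2-\alpha_\infty^2u^2)+8r\,(\xi_2\hat g_1-\xi_1\hat g_2)\Big]. \tag{26}
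$$

By (8) and (15), the integrand is bounded by $Ce^{-y/3}(|W|+|\xi|)$.

To pass to the limit, take $\varpi=e^{-\nu\min(y,\ell)}$ with a small $\nu<1/3$. Estimate (11) on $X_e$ gives

$$
Q_+(\varpi\xi)=\int\varpi'^2|\xi|^2-\int\varpi^2W\,\Phi\cdot\xi\le C\nu^2Q_+(\varpi\xi)+CQ_+(\varpi\xi)^{1/2}.
$$

Thus $\int_0^\ell e^{-2\nu y}|\xi|^2\le C$ and $\|\xi\|_{L^2(\ell,\infty)}\le C\varepsilon^{-1}e^{\nu\ell}$. As $(a^2,\varepsilon)\to(2,0)$, we may therefore pass to the limit in (25) and (26). The limiting $\xi$ satisfies $e^{-\nu y}\xi\in L^2$.

In the limit we have

$$
\Phi_0=(\sqrt2\,T,S),\qquad \gamma\hat g^0=(2-S^2,\sqrt2\,ST),\qquad \gamma r=S^3,\qquad \gamma\alpha_\infty=\sqrt2.
$$

Using $\sqrt2\,T\xi_1=(P-W)/4-S\xi_2$, we find

$$
\gamma^2\,\partial m_-\ \longrightarrow\ I[W]=\int\big[P(2S^2-3S^4)+2WS^4+16S^3\xi_2\big]. \tag{27}
$$

### 4.2. Evaluation of the response

Put $P_j=\int PS^{2j}$, $W_j=\int WS^{2j}$ and $B_j=\int\xi_2S^{2j+1}$. Test the second equation of (25) with $S$ and $S^3$, and the first with $TS^2$. We use

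$$
(H^0+1)S^3=10S^5-8S^3,\qquad H^0(TS^2)=T(10S^4-4S^2).
$$

The three resulting relations are

$$
P_1=0,\qquad 10B_2-8B_1=-P_2,\qquad \tfrac52(P_2-W_2)+W_1-10B_2+4B_1=2P_2.
$$

Hence $4B_1=\frac32P_2+W_1-\frac52W_2$, and (27) becomes

$$
I[W]=3P_2+4W_1-8W_2. \tag{28}
$$

One more test function determines $P_2$. Its form is suggested by the squared eigenfunctions of the linearized Korteweg–de Vries equation [18]. Let $F$ be the even, decaying solution of $8F-F''=S^2$ on the whole line. Put $\mathcal D=\frac14\partial_y^2-T\partial_y+T^2$ and

$$
\tilde\xi_1=\sqrt2\,\Big[\tfrac12(1+T^2)F'-TF-\tfrac14TF''\Big],\qquad \tilde\xi_2=S\Big[\tfrac12TF'-\tfrac14F''\Big].
$$

Direct differentiation gives $H^0\tilde\xi_1=-\tilde Pu_0$ and $(H^0+1)\tilde\xi_2=-\tilde Pw_0$, where

$$
\tilde P=-(\mathcal DF')'=-\tfrac14F''''+TF'''+(S^2-T^2)F''-2TS^2F'.
$$

So $L_+^0\tilde\xi=-\tilde W\Phi_0$, with

$$
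\tilde W=\tilde P-4\Phi_0\cdot\tilde\xi=\mathcal D(8F-F'')=4S^2-\tfrac92S^4.
$$

The function $\tilde\xi$ has the parity of $\Phi_0$ and decays like $e^{-2y}$. The symmetry of $L_+^0$ therefore gives $\int\tilde WP=\int W\tilde P$. As $P_1=0$, this reads

$$
-\tfrac92P_2=\int W'\,\mathcal DF'.
$$

For $W=-2$ we get $P_2=0$, and (28) gives $I[-2]=8/3$.

For $W=y^2$, integration by parts gives

$$
\int2y\,\mathcal DF'=2\int F'(y+T)=-2\int F(1+S^2)=-2\big(\tfrac18+J\big),\qquad J=\int FS^2.
$$

Thus $P_2=\frac49(\frac18+J)$. With $W_1=\pi^2/12$ and $W_2=\pi^2/18-1/3$, we obtain

$$
I[y^2]=\frac{17}6-\frac{\pi^2}9+\frac43J. \tag{29}
$$

The Fourier transform of $S^2$ at wavenumber $q$ is $\pi q/\sinh(\pi q/2)$. Parseval's identity and Binet's second formula [19, §12.32], differentiated twice, give

$$
J=\pi\int_0^\infty\frac{q^2\,dq}{(q^2+2)\sinh^2\pi q}=\sqrt2\sum_{n=0}^\infty\frac1{(n+\sqrt2)^2}-1-\frac{\sqrt2}4. \tag{30}
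$$

### 4.3. Completion of the proof

Both partial derivatives of $m_-$ have limits as $(a^2,\varepsilon)\to(2,0)$, and $m_-$ itself tends to zero. Integrating the derivatives gives

$$
\gamma^2m_-=\big(\tfrac83+o(1)\big)(a^2-2)+\big(I[y^2]+o(1)\big)\varepsilon^2, \tag{31}
$$

where $\gamma$ is taken at $a^2=2$.

At fixed $\Omega$ we have $da^2/dk=-1/(4k^2)$ and $d\varepsilon^2/dk=O(\Omega^2)$. Hence $\gamma^2\,dm_-/dk\to-98/3$ as $(k,\Omega)\to(1/7,0)$. So $m_-$ is strictly decreasing in a fixed neighbourhood of $k=1/7$, and it has exactly one zero $k_{cs}$ on the whole branch $k\ge k_0$.

The Proposition now proves (ii) for $k\ne k_{cs}$. Stability at $k=k_{cs}$ follows from the continuity of the discrete spectrum in $k$.

At the zero, $a^2-2=-\frac{49}4(k_{cs}-\frac17)(1+o(1))$ and $\varepsilon^2=\frac{49}{16}\Omega^2(1+o(1))$. Equation (31) gives $c_*=\frac3{32}I[y^2]$. By (29) and (30) this is (4), which proves (iii).

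Along sequences whose limiting $k$ is not $1/7$, formula (5) follows from $Z_\varepsilon\to Z_*$. If $k\to1/7$, equation (23) gives

$$
Z_\varepsilon=-\tfrac12\gamma^2m_-(1+o(1))=\tfrac{49}3(k-k_{cs})(1+o(1)).
$$

This is again (5), since $7/(1+5k)\to49/12$. Statement (iv), and with it the Theorem, is proved. ∎

## 5. Comparison with earlier computations

At $\Omega=0.1$, the two terms in (iii) give $k_{cs}\approx0.1446$. This agrees with the numerical value $0.145$ reported in [6], whereas approximation (3) gives $0.2$.

For fixed $k$, equation (5) gives $\lambda^2/\Omega^2\to(7k-1)/(1+5k)$. This coincides with (3) only at $k=0$ and $k=1/3$. At $k=1/3$ it reproduces the dark soliton value $1/2$ of [11].

The quasiparticle formula of [8] reads $\lambda^2/\Omega^2=m_P/m_I$, where the physical mass of (2) is $m_P=-8\sqrt k$. Our limit agrees with it for the inertial mass $m_I=8\sqrt k\,(1+5k)/(1-7k)$. The pole $1/7\approx0.1429$ is about one per cent above the value quoted in [8]. The shift $c_*\Omega^2$ lies beyond that formula, since it comes from the deformation of the FA by the trap.

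## 6. Conclusion

We have determined the spectral stability of FAs in a weak harmonic trap, from any fixed positive coupling up to the end of the branch. Stability changes exactly once, at $k_{cs}=1/7+c_*\Omega^2+o(\Omega^2)$. Above this value the translational mode has negative energy, but no oscillatory instability occurs.

The result concerns the linearized problem, and the proof gives no explicit bound on how small $\Omega$ must be. Nonlinear stability, strong traps, the regime in which $k$ tends to zero with $\Omega$, and bound states of several FAs [7] are not treated here.
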